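\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}_f}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ep}{\epsilon}

\title{Sharp heat kernel estimates on Ricci shrinker\\ metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the weighted heat kernel $H_f$ of a Ricci shrinker with the Mehler kernel. First we prove the optimal upper bound of $H_f$ in terms of the potential function. It has the sharp constant, holds for all time, and is attained only on the Gaussian shrinker. As an application, the Gaussian shrinker has the largest heat trace among all Ricci shrinkers. The corresponding comparison with the Riemannian distance is false. In its place we establish global upper and lower bounds with the same leading exponent, given by a least action, and with dimensional constants. No curvature assumption is made.
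\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M^n,g,f)$ be a Ricci shrinker, that is, a complete connected Riemannian manifold with a smooth function $f$ such that
\[
Rc+Hess\,f=\frac12 g.
\]
We use the standard normalization, under which
\begin{equation}\label{id}
R+\Delta f=\frac n2,\qquad R+|\nabla f|^2=f,\qquad \int_M e^{-f}dv=(4\pi)^{\frac n2}e^{\bmu},
\end{equation}
where $\bmu$ is Perelman's entropy. Denote by $H_f(x,y,t)$ the heat kernel of $\Delta_f=\Delta-\langle\nabla f,\nabla\cdot\rangle$ with respect to $dv_f=e^{-f}dv$. Then
\[
H_\phi(x,y,t)=H_f(x,y,t)e^{-\frac{f(x)+f(y)}2}
\]
is the heat kernel of $\Delta-\phi$ with respect to $dv$, where $\phi=(f+R-n)/4$. Throughout the paper we write
\[
\tau(t)=1-e^{-t}.
\]
The model is the Gaussian shrinker $(\mathbb R^n,g_E,|x|^2/4)$, on which $H_f$ is the Mehler kernel
\begin{equation}\label{mehler}
\frac1{(4\pi\tau(t))^{\frac n2}}\exp\left(-\frac{|x-y|^2}{8\sinh\frac t2}+\frac{f(x)+f(y)}2\left(1-\tanh\frac t4\right)\right).
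\end{equation}

Y. Li and B. Wang \cite{LW,LW2} developed the heat kernel theory of the Ricci flow induced by a shrinker, extending work of Perelman \cite{P} and Bamler \cite{Ba}. They obtained sharp ultracontractivity, a Gaussian upper bound around an $H_n$-center, and two-sided Gaussian bounds for poles in a bounded region. In the two-sided bounds the two exponents differ, and the constants depend on the region and on $\bmu$. Wu \cite{Wu} proved Gaussian upper bounds for the operators $-\Delta+aR$, $a\ge\frac14$. Recently B. Wang and J. Wang \cite{WW} identified $H_f$ with the spacetime heat kernel, up to diffeomorphisms and scaling. Their main estimate \cite[Theorem 1.1]{WW} is
\begin{equation}\label{old}
H_f(x,y,t)\le\frac{C(n)e^{-\bmu}}{\tau(t)^{\frac n2}}\exp\left(\frac{f(x)+f(y)}2\left(1-\tanh\frac t4\right)\right).
\end{equation}
Our first result is the optimal form of this inequality.

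\begin{theorem}\label{T1}
For any Ricci shrinker $(M^n,g,f)$, $x,y\in M$ and $t>0$,
\begin{equation}\label{sharp}
H_f(x,y,t)\le\frac{e^{-\bmu}}{(4\pi\tau(t))^{\frac n2}}\exp\left(-\frac{\big(\sqrt{f(x)}-\sqrt{f(y)}\big)^2}{2\sinh\frac t2}+\frac{f(x)+f(y)}2\left(1-\tanh\frac t4\right)\right).
\end{equation}
If equality holds at one $(x,y,t)$, then $(M^n,g,f)$ is the Gaussian shrinker.
\end{theorem}

On the Gaussian shrinker, equality holds whenever $x$ and $y$ lie on a common ray from the origin. Hence the right side cannot be lowered for any value of $(f(x),f(y),t)$. In particular, the best constant in \eqref{old} is $(4\pi)^{-n/2}$. If $p$ is a minimum point of $f$, then $f(p)\le n/2$ and \eqref{sharp} gives
\[
H_f(p,x,t)\le\frac{e^{-\bmu}}{(4\pi\tau(t))^{\frac n2}}\exp\left(\frac{\sqrt{2ne^tf(x)}-f(x)}{e^t-1}\right)\qquad\text{for all }t>0.
\]
The decay rate $(e^t-1)^{-1}$ is that of the model. The rate in \cite[Theorem 1.2]{WW} is $(e^{2\delta t}-1)^{-1}$, for $\frac12<\delta<\frac23$ and $t\ge\frac2{3\delta}$.

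The sharp constant has a spectral consequence. Let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of $-\Delta_f$, counted with multiplicity.

\begin{corollary}\label{C1}
For any Ricci shrinker $(M^n,g,f)$ and $t>0$,
\[
\sum_{j=0}^\infty e^{-\lambda_jt}\le\left(1-e^{-t/2}\right)^{-n},
\]
with equality if and only if it is the Gaussian shrinker. Consequently, $\#\{j:\lambda_j\le\lambda\}\le e^n(1+2\lambda/n)^n$ for all $\lambda>0$.
\end{corollary}

Eigenvalue estimates and the Weyl law on Ricci shrinkers were obtained recently by He \cite{He} and Yan \cite{Y}. The comparison above does not hold term by term. As E. Milman \cite{Mi} observed, for $n\ge3$ the round sphere has $\lambda_{n+1}=\frac n{2(n-1)}$, which is less than the Gaussian value $1$.

In view of \eqref{mehler}, one would like to replace $2|\sqrt{f(x)}-\sqrt{f(y)}|$ in \eqref{sharp} by the larger quantity $d(x,y)$. This fails in every dimension $n\ge2$, even with an arbitrary constant in front; see Proposition \ref{sphere}. To describe $H_f$ away from the diagonal, we use instead the action of Li--Yau \cite{LY} for the potential $f/4$,
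\[
\cA_t(x,y)=\inf_\gamma\frac14\int_0^t\left(|\gamma'|^2+f(\gamma)\right)ds,\qquad\gamma(0)=x,\quad\gamma(t)=y.
\]
Let $\cN(x,t)\in[\bmu,0]$ be the pointed Nash entropy (see Section \ref{pre}), and set
\[
\cK(x,y,t)=\frac1{(4\pi\tau(t))^{\frac n2}}\exp\left(-\cA_t(x,y)-\frac{\cN(x,t)+\cN(y,t)}2\right).
\]
On the Gaussian shrinker, $H_\phi=\cK$.

\begin{theorem}\label{T2}
There is a constant $C=C(n)$ such that for any Ricci shrinker $(M^n,g,f)$, $x,y\in M$ and $t>0$, with $\cA=\cA_t(x,y)$,
\begin{equation}\label{two}
e^{-(n+2)\sqrt{1+\cA}-\frac{nt}2}\le\frac{H_\phi(x,y,t)}{\cK(x,y,t)}\le Ce^{\frac{nt}4}(1+\cA)^{\frac n2}.
\end{equation}
Moreover, if $t\ge2\ln(2+f(x)+f(y))$, then $C^{-1}\le e^{\bmu}H_f(x,y,t)\le C$.
\end{theorem}

Thus for $t\le1$ and any $\varepsilon>0$, the ratio $H_\phi/\cK$ lies between $C(n,\varepsilon)^{-1}e^{-\varepsilon\cA}$ and $C(n,\varepsilon)e^{\varepsilon\cA}$ on all of $M\times M$. This is the analogue of the Li--Yau estimate, with $\tau^{n/2}e^{\cN}$ in the role of the volume of a ball. The action dominates both $d^2(x,y)/4t$ and $\frac{f(x)+f(y)}2\tanh\frac t4$. So for bounded $t$, the upper bound improves the interpolation between these two quantities in \cite[Proposition 4.8]{WW}.

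Our method also refines the lower bound $H_f\ge(4\pi\tau)^{-n/2}e^{-\bar\ell^x_f}$ of \cite[Theorem 1.3]{WW}, where $\bar\ell^x_f$ is the weighted version of Perelman's reduced distance. For fixed $t>0$ and $0\le s\le t$, put
\begin{equation}\label{bridge}
\sigma(s)=\frac{\tau(s)\tau(t-s)}{\tau(t)},\qquad w=1-\sigma,\qquad d\omega=\frac{2-w}{(e^t-1)w^2}\,ds,
\end{equation}
and for a curve $\gamma:[0,t]\to M$ put
\[
L_t(\gamma)=\int_0^t\left(\frac w4|\gamma'|^2-\frac{f(\gamma)}{(e^t-1)w}\right)ds.
\]

\begin{theorem}\label{T3}
For any Ricci shrinker $(M^n,g,f)$ and any smooth curve $\gamma:[0,t]\to M$ from $x$ to $y$,
\[
H_f(x,y,t)\ge\frac1{(4\pi\tau(t))^{\frac n2}}\exp\left(-L_t(\gamma)-\int_0^t\cN\big(\gamma(s),-\ln w(s)\big)\,d\omega(s)\right).
\]
Here $\omega$ is a probability measure and $\inf_\gamma L_t(\gamma)=\bar\ell^x_f(y,t)$.
\end{theorem}

Since $\cN\le0$, the entropy term is a gain. It makes the bound asymptotically exact as $t\to\infty$ on every shrinker; see Remark \ref{exact}.

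The error terms in \eqref{two} are not claimed to be optimal. The round sphere shows that the power $\frac n2$ cannot be replaced by any number less than $\frac{n-1}2$, and we do not close this gap. We also do not know whether the loss in the lower bound can be made polynomial in $\cA$, or whether the upper bound holds with the Mehler exponent, written with $d(x,y)$, in place of $\cA$.

\subsection*{Organization of the paper}
Section 2 collects the known results that we use. In Section 3 we prove Theorem \ref{T1} and Corollary \ref{C1}. Section 4 contains the upper bound in \eqref{two} and the example of the sphere. In Section 5 we derive a variational lower bound and complete the proof of Theorem \ref{T2}. Section 6 relates this lower bound to the reduced distance and proves Theorem \ref{T3}.

\section{Preliminaries}\label{pre}

We denote by $C$ a positive constant depending only on $n$, unless stated otherwise. By \cite{Ch} and the strong maximum principle, either $R>0$ everywhere or the shrinker is Gaussian. Hence $|\nabla f|^2\le f$, and $\sqrt f$ is $\frac12$-Lipschitz. By \cite{CZ,HM}, $f$ has a minimum point $p$, volume growth is at most Euclidean, and
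\begin{equation}\label{growth}
f(p)\le\frac n2,\qquad\big|2\sqrt f-d(p,\cdot)\big|\le C.
\end{equation}

For a probability density $\rho$ with respect to $dv$, set $\cF(\rho)=\int_M(|\nabla\ln\rho|^2+R)\rho\,dv$. We use the Log-Sobolev inequality of \cite[Theorem 1]{LW}: if $\sqrt\rho\in W^{1,2}$ has compact support, then for every $\sigma>0$,
\begin{equation}\label{lsi}
\int_M\rho\ln\rho\,dv\le\sigma\cF(\rho)-\bmu-n-\frac n2\ln(4\pi\sigma).
\end{equation}

Let $P_t=e^{t\Delta_f}$. Then $P_t1=1$, and $P_tf=\frac n2+e^{-t}(f-\frac n2)$ because $\Delta_ff=\frac n2-f$. The Bakry--\'Emery estimate \cite[Chapter 3]{BGL} states that
\begin{equation}\label{be}
|\nabla P_tu|^2\le e^{-t}P_t|\nabla u|^2,\qquad u\in W^{1,2}(dv_f).
\end{equation}
The map $(x,t)\mapsto H_f(x,\cdot,t)$ is smooth from $M\times(0,\infty)$ to $L^2(dv_f)$, and takes values in the domain of $\Delta_f$; see \cite[Chapter 7]{G2}. We also need Grigor'yan's integrated Gaussian estimate, which holds on any weighted manifold.

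\begin{lemma}[\cite{G1}, {\cite[Chapter 16]{G2}}]\label{grig}
Fix $x\in M$ and $B,\delta>0$. If $H_f(x,x,s)\le Bs^{-n/2}$ for all $0<s\le4\delta$, then
\[
\int_MH_f^2(x,z,\delta)e^{\frac{d^2(x,z)}{4\delta}}dv_f(z)\le CB\delta^{-\frac n2}.
\]
\end{lemma}

Next, define the entropy and the Fisher information of $H_f(x,\cdot,t)$ by
\[
E(x,t)=\int_MH_f\ln H_f\,dv_f,\qquad I(x,t)=\int_M\frac{|\nabla H_f|^2}{H_f}\,dv_f.
\]
The pointed Nash entropy is $\cN(x,t)=P_tf(x)-E(x,t)-\frac n2\ln(4\pi\tau(t))-\frac n2$. Equivalently,
\begin{equation}\label{E}
E(x,t)=e^{-t}\left(f(x)-\frac n2\right)-\frac n2\ln(4\pi\tau(t))-\cN(x,t).
\end{equation}
The following facts are the static form, given in \cite[Sections 6 and 7]{WW}, of results of \cite[Section 3 and Theorem 1.3(ii)]{LW2}. The function $\cN$ is smooth, $\bmu\le\cN\le0$, and
\begin{gather}
\partial_t\cN=I-P_tf+\frac n2-\frac n{2(e^t-1)}=\cF\big(H_f(x,\cdot,t)e^{-f}\big)-\frac n{2\tau(t)}\le0,\label{dN}\\
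H_f(x,y,t)e^{-f(y)}\le C\tau(t)^{-\frac n2}e^{-\cN(x,t)}.\label{sup}
\end{gather}
The first expression in \eqref{dN} gives
\begin{equation}\label{I}
I(x,t)\le e^{-t}f(x)+\frac{ne^{-2t}}{2\tau(t)}.
\end{equation}
Since $\cF\ge0$, the second shows that $\cN+\frac n2\ln\tau+\frac{nt}2$ is nondecreasing in $t$. Hence for $0<\ep\le t$,
\begin{equation}\label{Nscale}
\cN(x,\ep)+\frac n2\ln\tau(\ep)\le\cN(x,t)+\frac n2\ln\tau(t)+\frac{nt}2.
\end{equation}

\section{Upper bounds: Part A}

We use Davies' method \cite{Da}, which Bakry--Concordet--Ledoux \cite{BCL} showed can produce sharp constants. Time-dependent weights $e^{-kf}$, and the perfect square that they create in front of $R$, appear in \cite[Section 4]{WW}. Here the weight and the $L^p$ exponent are chosen together, in a one-parameter family, so that nothing is lost on the Gaussian shrinker.

Fix $t>0$. Let $\Omega$ be a bounded connected domain with smooth boundary, with $\Omega=M$ if $M$ is compact. Let $U$ solve $\partial_sU=\Delta_fU$ on $\Omega$ with zero boundary values and initial value $\varphi\in C_c^\infty(\Omega)$, where $\varphi\ge0$ and $\varphi\not\equiv0$. Given smooth functions $\theta,k$ on $[0,t]$ with $0<\theta<1$ on $(0,t)$, put
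\[
N(s)=\ln\big\|Ue^{-kf}\big\|_{L^{1/\theta}(\Omega,dv)},\qquad\rho=\big(Ue^{-kf-N}\big)^{1/\theta}.
\]
Then $\rho$ is a probability density for each $s\in(0,t)$.

\begin{lemma}\label{ident}
On $(0,t)$, with all integrals taken with respect to $dv$,
\begin{align*}
N'={}&-\theta'\int\rho\ln\rho-\theta(1-\theta)\cF(\rho)-\big(k'+k(1-k)\big)\int f\rho\\
&+\frac n2\big(\theta(1-k)+k(1-\theta)\big)-(\theta-k)^2\int R\rho.
\end{align*}
\end{lemma}

\begin{proof}
Differentiating $\int\rho=1$ and using $\ln U=\theta\ln\rho+kf+N$, we get
\[
N'=\int\rho\,\frac{\Delta_fU}U-k'\int f\rho-\theta'\int\rho\ln\rho.
\]
Integration by parts gives
\begin{align*}
\int\rho\,\frac{\Delta_fU}U&=-\int\rho\,\langle\nabla\ln\rho-\nabla\ln U+\nabla f,\nabla\ln U\rangle\\
&=-\int\rho\,\big\langle(1-\theta)\nabla\ln\rho+(1-k)\nabla f,\ \theta\nabla\ln\rho+k\nabla f\big\rangle.
\end{align*}
There is no boundary term since $1/\theta>1$. To justify this, replace $U^{1/\theta-1}$ by $(U+\eta)^{1/\theta-1}-\eta^{1/\theta-1}$ and let $\eta\downarrow0$; the same argument shows that $\sqrt\rho\in W_0^{1,2}(\Omega)$. Write $r=\int R\rho$. By \eqref{id},
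\[
\int\rho|\nabla\ln\rho|^2=\cF(\rho)-r,\qquad\int\rho|\nabla f|^2=\int f\rho-r,\qquad-\int\langle\nabla\rho,\nabla f\rangle=\frac n2-r.
\]
Substitute these identities. The coefficient of $r$ is
\[
\theta(1-\theta)+k(1-k)-\theta(1-k)-k(1-\theta)=-(\theta-k)^2,
\]
and the lemma follows.
\end{proof}

\begin{proposition}\label{family}
For any $x,y\in M$, $t>0$ and $\kappa>0$,
\[
H_f(x,y,t)\le\frac{e^{-\bmu}}{(4\pi\tau(t))^{\frac n2}}\exp\left(\frac{(e^t/\kappa-1)f(x)+(\kappa-1)f(y)}{e^t-1}\right).
\]
The inequality is strict unless the shrinker is Gaussian.
\end{proposition}

\begin{proof}
Set $D(s)=e^t-e^s+\kappa(e^s-1)$, which is positive on $[0,t]$, and choose
\[
\theta=\frac{e^t-e^s}D,\qquad k=\frac{e^t-\kappa}D.
\]
Then $\theta(0)=1$, $\theta(t)=0$ and $1-\theta=\kappa(e^s-1)/D$. Also $1-k=D'/D$ and $D''=D'$, so that $k'+k(1-k)=0$. Put $a=(e^s-1)^{-1}$ and $b=(e^{t-s}-1)^{-1}$. Logarithmic differentiation of $\theta$ and of $1-\theta$ gives
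\begin{equation}\label{theta}
-\theta'=\theta(b+1-k)=(1-\theta)(a+k).
\end{equation}
The function $\sigma$ of \eqref{bridge} satisfies $1/\sigma=1+a+b$ and $(\ln\sigma)'=a-b$. Hence \eqref{theta} implies
\[
-\theta'\sigma=\theta(1-\theta),\qquad2\theta'+\theta(1-k)+k(1-\theta)=-\theta b-(1-\theta)a.
\]
In particular $\theta'<0$. Multiply \eqref{lsi}, with this $\sigma$, by $-\theta'$ and insert the result in Lemma \ref{ident}. We obtain
\begin{align}
N'+(\theta-k)^2\int R\rho&\le\theta'\left(\bmu+n+\frac n2\ln(4\pi\sigma)\right)+\frac n2\big(\theta(1-k)+k(1-\theta)\big)\nonumber\\
&=\theta'\bmu+\frac n2\big(\theta'\ln(4\pi\sigma)-\theta b-(1-\theta)a\big)=G',\label{mono}
\end{align}
where
\[
G(s)=\theta\bmu+\frac n2\big(\theta\ln(4\pi\sigma)-\ln\tau(s)\big).
\]
We have $G(0^+)=\bmu+\frac n2\ln4\pi$ and $G(t^-)=-\frac n2\ln\tau(t)$. Since $U$ is continuous on the compact set $\overline\Omega\times[0,t]$, the function $N$ is continuous on $[0,t]$. Therefore, for $x\in\Omega$,
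\begin{equation}\label{integrated}
\ln U(x,t)-k(t)f(x)\le N(t)\le N(0)-\bmu-\frac n2\ln(4\pi\tau(t))-\int_0^t(\theta-k)^2\int R\rho\,dv\,ds.
\end{equation}

Now take an exhaustion $\Omega_j$ of $M$, and initial values $\varphi_j$ with $\int\varphi_j\,dv_f=1$ whose supports shrink to $y$. Then $U_j\to H_f(\cdot,y,\cdot)$ locally uniformly on $M\times(0,t]$, and $N_j(0)\to(1-k(0))f(y)$. Since
\[
k(t)=\frac{e^t/\kappa-1}{e^t-1},\qquad1-k(0)=\frac{\kappa-1}{e^t-1},
\]
the inequality follows from \eqref{integrated} and $R\ge0$.

Suppose that the shrinker is not Gaussian, so $R>0$. As $\theta-k=(\kappa-e^s)/D$, there is a closed interval $J\subset(0,t)$ on which $\theta\ne k$. By \eqref{mono}, the functions $N_j$ are uniformly bounded above on $J$. For large $j$, the functions $U_j$ have a uniform positive lower bound on $B(y,1)\times J$, and hence so do the densities $\rho_j$. Thus the last integral in \eqref{integrated} has a positive lower bound independent of $j$, and the inequality is strict.
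\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
The infimum over $\kappa>0$ of the exponent in Proposition \ref{family} is
\[
\frac{2e^{t/2}\sqrt{f(x)f(y)}-f(x)-f(y)}{e^t-1}=-\frac{\big(\sqrt{f(x)}-\sqrt{f(y)}\big)^2}{2\sinh\frac t2}+\frac{f(x)+f(y)}{e^{t/2}+1}.
\]
This is the exponent in \eqref{sharp}. If the shrinker is not Gaussian, then $f\ge R>0$, so the infimum is attained at $\kappa=e^{t/2}\sqrt{f(x)/f(y)}$. Hence \eqref{sharp} is strict.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C1}}]
For $0<\alpha\le1$ let $Z(\alpha)=\int_Me^{-\alpha f}dv$. By \eqref{growth} and the volume growth we may integrate by parts, and \eqref{id} gives
\[
0=\int_M\left(\Delta f-\alpha|\nabla f|^2\right)e^{-\alpha f}dv=\frac n2Z+\alpha Z'-(1-\alpha)\int_MRe^{-\alpha f}dv.
\]
So $\alpha^{n/2}Z$ is nondecreasing, and $Z(\alpha)\le(4\pi/\alpha)^{n/2}e^{\bmu}$. By Theorem \ref{T1},
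\[
\operatorname{Tr}P_t=\int_MH_f(x,x,t)\,dv_f(x)\le\frac{e^{-\bmu}Z(\tanh\frac t4)}{(4\pi\tau(t))^{\frac n2}}\le\left(\tau(t)\tanh\frac t4\right)^{-\frac n2}=\left(1-e^{-t/2}\right)^{-n}.
\]
In particular, the spectrum is discrete. Both inequalities are equalities on the Gaussian shrinker, and otherwise the first is strict. Finally, $\#\{j:\lambda_j\le\lambda\}\le e^{\lambda t}(1-e^{-t/2})^{-n}$. The choice $e^{t/2}=1+\frac n{2\lambda}$ gives the last assertion.
\end{proof}

\section{Upper bounds: Part B}

We begin with some elementary properties of the action. It is symmetric in $x$ and $y$, and concatenation of curves gives $\cA_{s+s'}(x,y)\le\cA_s(x,z)+\cA_{s'}(z,y)$.

\begin{lemma}\label{action}
The following statements hold.
\begin{enumerate}
\item[(i)] If $s\le s'$, then $\frac s{s'}\cA_s\le\cA_{s'}\le\frac{s'}s\cA_s$.
\item[(ii)] $\cA_s(x,y)\le\frac{d^2(x,y)}{4s}+\frac s2f(x)+\frac s8d^2(x,y)$.
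\item[(iii)] $\cA_t(x,y)\ge\frac{f(x)+f(y)}2\tanh\frac t4$.
\item[(iv)] The function $\psi(z,s)=\cA_s(x,z)$ is locally Lipschitz on $M\times(0,\infty)$, and $\partial_s\psi+|\nabla\psi|^2\le f/4$ almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), reparametrize curves linearly. For (ii), use a minimizing geodesic, along which $f\le(\sqrt{f(x)}+d(x,y)/2)^2$.

For (iii), let $c(s)=\frac12\tanh\frac{2s-t}4$, so that $c'+c^2=\frac14$. Along any curve,
\[
\big(c\,f(\gamma)\big)'\le c'f+c^2|\nabla f|^2+\frac14|\gamma'|^2\le\frac14\left(|\gamma'|^2+f\right).
\]
Integrating over $[0,t]$ proves (iii).

For (iv), the Lipschitz property in $s$ follows from (i). With $r=d(z,z')$ we have $\psi(z',s+r)\le\psi(z,s)+\cA_r(z,z')$, and $\cA_r(z,z')=O(r)$ locally by (ii). This gives the Lipschitz property in $z$. At a point of differentiability, extending curves with velocity $v$ yields $\partial_s\psi+\langle\nabla\psi,v\rangle\le\frac14(|v|^2+f)$. Take $v=2\nabla\psi$.
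\end{proof}

The next proof combines the weighted $L^2$ estimate of Li--Yau \cite{LY} with the familiar device of working at the time scale $t/(1+\cA)$ near the two poles.

\begin{theorem}\label{upper}
For any Ricci shrinker, $x,y\in M$ and $t>0$, with $\cA=\cA_t(x,y)$,
\[
H_\phi(x,y,t)\le Ce^{\frac{nt}4}(1+\cA)^{\frac n2}\cK(x,y,t).
\]
\end{theorem}

\begin{proof}
Let $\delta=\frac{\tau(t)}{4(1+\cA)}$. Then $4\delta\le\min\{t,1\}$. Since $\tau(t)\le4\tanh\frac t4$, Lemma \ref{action}(iii) gives $\delta(f(x)+f(y))\le2$. Define
\[
W(x)=\int_MH_\phi^2(x,z,\delta)e^{2\cA_{4\delta}(x,z)}dv(z),
\]
and define $W(y)$ in the same way. By Lemma \ref{action}(ii), $2\cA_{4\delta}(x,z)\le\frac{d^2(x,z)}{4\delta}+8$. By \eqref{sup} and the monotonicity of $\cN$,
\[
H_f(x,x,s)\le Ce^{f(x)-\cN(x,t)}s^{-\frac n2}\qquad\text{for }0<s\le4\delta.
\]
Hence Lemma \ref{grig} gives
\begin{equation}\label{W}
W(x)\le e^{8-f(x)}\int_MH_f^2(x,z,\delta)e^{\frac{d^2(x,z)}{4\delta}}dv_f(z)\le C\delta^{-\frac n2}e^{-\cN(x,t)}.
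\end{equation}
The same estimate holds at $y$.

Let $u(z,s)=H_\phi^\Omega(x,z,s)$ be the Dirichlet kernel of a bounded smooth domain $\Omega$ containing $x$, and let $\psi(z,s)=\cA_{s+3\delta}(x,z)$. By Lemma \ref{action}(iv) and $\phi\ge(f-n)/4$, for almost every $s$,
\begin{align*}
\frac12\frac d{ds}\int_\Omega u^2e^{2\psi}dv&=\int_\Omega\left((\partial_s\psi-\phi)u^2-|\nabla u|^2-2u\langle\nabla u,\nabla\psi\rangle\right)e^{2\psi}dv\\
&\le\int_\Omega\left(\partial_s\psi+|\nabla\psi|^2-\phi\right)u^2e^{2\psi}dv\le\frac n4\int_\Omega u^2e^{2\psi}dv.
\end{align*}
Integrating over $[\delta,t-\delta]$ and exhausting $M$, we find
\[
\int_MH_\phi^2(x,z,t-\delta)e^{2\cA_{t+2\delta}(x,z)}dv(z)\le e^{\frac{nt}2}W(x).
\]
On the other hand, by Lemma \ref{action}(i) and the choice of $\delta$,
\[
\cA_{t+2\delta}(x,z)+\cA_{4\delta}(z,y)\ge\cA_{t+6\delta}(x,y)\ge\cA-\frac{6\delta}t\cA\ge\cA-\frac32.
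\]
The semigroup property and the Cauchy--Schwarz inequality now give
\[
H_\phi(x,y,t)=\int_MH_\phi(x,z,t-\delta)H_\phi(z,y,\delta)\,dv(z)\le e^{\frac32+\frac{nt}4-\cA}\sqrt{W(x)W(y)}.
\]
Together with \eqref{W}, this proves the theorem.
\end{proof}

A polynomial factor is necessary.

\begin{proposition}\label{sphere}
Let $n\ge2$, and let $x,y$ be antipodal points of the shrinking round sphere $S^n$. As $t\downarrow0$, both $H_\phi/\cK$ and the quotient of $H_f$ by the Mehler expression \eqref{mehler}, with $d(x,y)$ in place of $|x-y|$, are comparable to $\cA_t(x,y)^{\frac{n-1}2}$. In particular, they are unbounded.
\end{proposition}

\begin{proof}
Here $f=R=\frac n2$ and $\phi=0$, so $H_\phi$ is the ordinary heat kernel. With $d=d(x,y)$, Molchanov's asymptotic formula \cite{Mo} states that $H_\phi(x,y,t)\sim c\,t^{-\frac n2-\frac{n-1}2}e^{-d^2/4t}$ for some $c>0$. It remains to note that $\cN$ is bounded, that $\cA_t(x,y)=\frac{d^2}{4t}+\frac{nt}8$, and that $\frac{d^2}{8\sinh(t/2)}=\frac{d^2}{4t}+O(t)$.
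\end{proof}

\section{Lower bounds}

To bound $H_f$ from below, we average $\ln H_f$ against heat kernel measures whose poles move along a curve. The idea of smoothing a curve by the heat flow for a variable time is taken from the study of the Schr\"odinger problem; see Monsaingeon--Tamanini--Vorotnikov \cite{MTV}. The interpolation argument is related to F.-Y. Wang's log-Harnack inequality \cite{Wa}. On a shrinker, \eqref{E} and \eqref{I} turn the resulting entropy and Fisher information into the potential $f$, with the exact coefficient.

\begin{lemma}\label{master}
Let $\gamma:[0,T]\to M$ be a smooth curve from $x$ to $y$, and let $\ep:[0,T]\to(0,\infty)$ be smooth with $|\ep'|\le1$. Put $\beta=(1+\ep')/2$. Then
\begin{align*}
\ln H_f\big(x,y,T+\ep(0)+\ep(T)\big)\ge{}&(1-\beta(0))E(x,\ep(0))+\beta(T)E(y,\ep(T))\\
&-\int_0^T\left(\frac{e^{-\ep}}4|\gamma'|^2+\beta(1-\beta)I(\gamma,\ep)+\beta'E(\gamma,\ep)\right)ds.
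\end{align*}
\end{lemma}

\begin{proof}
All integrals over $M$ in this proof are taken with respect to the finite measure $dv_f$. For $\eta>0$ put
\[
U=H_f(x,\cdot,s+\ep(0))+\eta,\qquad h=H_f(\gamma(s),\cdot,\ep(s))+\eta,\qquad\Lambda=\ln U-\beta\ln h.
\]
The exponent in Proposition \ref{family} with $\kappa=1$ equals $f(x)$, so $U$ and $h$ lie between $\eta$ and a constant independent of $s$ and of $\eta\le1$. They are smooth curves in $L^2(dv_f)$ with values in the domain of $\Delta_f$. Hence $\Lambda$ and $h/U$ are bounded functions in $W^{1,2}(dv_f)$. This justifies the differentiation and the integrations by parts below.

Let $Q(s)=\int h\Lambda$. Since $\int\partial_sh=0$,
\begin{align*}
Q'&=\int\Lambda\,\partial_sh+\int\frac hU\Delta_fU-\beta'\int h\ln h\\
&=\big\langle\nabla P_\ep\Lambda(\gamma(s)),\gamma'\big\rangle+\ep'\int\Lambda\,\Delta_fh+\int\frac hU\Delta_fU-\beta'\int h\ln h.
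\end{align*}
Write $X=\nabla\ln U$ and $Y=\nabla\ln h$, so that $\nabla\Lambda=X-\beta Y$. As $\ep'=2\beta-1$, the sum of the two middle terms is
\[
-\int h\big((2\beta-1)\langle X-\beta Y,Y\rangle+\langle Y-X,X\rangle\big)=\int h|\nabla\Lambda|^2-\beta(1-\beta)\int h|Y|^2.
\]
Here $\int h|Y|^2\le I(\gamma,\ep)$ and $0\le\beta\le1$. By \eqref{be},
\[
\big\langle\nabla P_\ep\Lambda,\gamma'\big\rangle\ge-\frac{e^{-\ep}}4|\gamma'|^2-P_\ep|\nabla\Lambda|^2(\gamma(s))\ge-\frac{e^{-\ep}}4|\gamma'|^2-\int h|\nabla\Lambda|^2.
\]
Therefore
\[
Q'\ge-\frac{e^{-\ep}}4|\gamma'|^2-\beta(1-\beta)I(\gamma,\ep)-\beta'\int h\ln h.
\]
At $s=0$ we have $h=U$, so $Q(0)=(1-\beta(0))\int h\ln h$. At $s=T$, Jensen's inequality and the semigroup property give
\[
\int h\ln U\le\ln\big(H_f(x,y,T+\ep(0)+\ep(T))+\eta\big)+\eta\int\ln U,
\]
and the last term is at most a constant times $\eta$. Finally, $\int h\ln h\to E(\gamma,\ep)$ uniformly in $s$ as $\eta\downarrow0$. Integrating $Q'$ over $[0,T]$ and letting $\eta\downarrow0$ completes the proof.
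\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
The upper bound in \eqref{two} is Theorem \ref{upper}. For the lower bound, apply Lemma \ref{master} with a constant $\ep\in(0,t/2)$ and $T=t-2\ep$, so that $\beta=\frac12$. Use \eqref{I} and $e^{-2\ep}/\tau(\ep)\le1/\ep$, and take the infimum over $\gamma$. This gives
\begin{equation}\label{const}
\ln H_f(x,y,t)\ge\frac{E(x,\ep)+E(y,\ep)}2-e^{-\ep}\cA_{t-2\ep}(x,y)-\frac{n(t-2\ep)}{8\ep}.
\end{equation}
Write $F=f(x)+f(y)$. By \eqref{E} and \eqref{Nscale},
\[
\frac{E(x,\ep)+E(y,\ep)}2\ge e^{-\ep}\frac F2-\frac n2-\frac n2\ln(4\pi\tau(t))-\frac{\cN(x,t)+\cN(y,t)}2-\frac{nt}2.
\]
Suppose that $\ep\le t/4$. By Lemma \ref{action}(i) and (iii),
\[
\cA_{t-2\ep}(x,y)\le\left(1+\frac{4\ep}t\right)\cA,\qquad\frac F2-\cA\le\left(\coth\frac t4-1\right)\cA\le\frac4t\cA.
\]
Since $0\le1-e^{-\ep}\le\ep$, it follows that
\[
e^{-\ep}\left(\frac F2-\cA_{t-2\ep}(x,y)\right)\ge\frac F2-\cA-\frac{8\ep}t\cA.
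\]
Substituting these estimates into \eqref{const}, we arrive at
\[
\ln\frac{H_\phi}{\cK}\ge-\frac{8\ep}t\cA-\frac{nt}{8\ep}-\frac n2-\frac{nt}2.
\]
The choice $\ep=t/(4\sqrt{1+\cA})$ proves the lower bound in \eqref{two}.

Now let $t\ge2\ln(2+F)$. Then $\tau(t)\ge\frac34$ and the exponent in \eqref{sharp} is at most $1$, so $e^{\bmu}H_f\le C$. For the reverse inequality, take $\ep=(t-1)/2>\frac16$ in \eqref{const}. By Jensen's inequality and \eqref{id}, $E\ge-\bmu-\frac n2\ln4\pi$. By \eqref{growth} and Lemma \ref{action}(ii), $\cA_1(x,y)\le C(1+F)$, while $e^{-\ep}\le\sqrt e/(2+F)$. Hence $\ln H_f\ge-\bmu-C$.
\end{proof}

\section{Reduced distance}

In this section we choose $\ep$ in Lemma \ref{master} so that no loss occurs on the Gaussian shrinker. Put $\vartheta=\arctan\sqrt{e^t-1}$, so that $\cos\vartheta=e^{-t/2}$. It is shown in \cite[proof of Proposition 8.2]{WW} that the weighted reduced distance is
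\begin{equation}\label{ell}
\bar\ell^x_f(y,t)=\frac1{4\vartheta\tan\vartheta}\inf_\xi\int_0^1\left(|\xi'|^2-4\vartheta^2f(\xi)\right)dq,\qquad\xi(0)=x,\quad\xi(1)=y.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
Let $\sigma$ and $w$ be as in \eqref{bridge}, and put $\ep=-\ln w$. Then $\tau(\ep)=\sigma$ and
\[
w=\frac{e^{-s}+e^{s-t}-2e^{-t}}{\tau(t)}=\frac{\cosh(s-\frac t2)-\cos\vartheta}{\sinh\frac t2}.
\]
For $\beta=(1+\ep')/2=(w-w')/2w$, we compute
\begin{gather*}
\beta=\frac{e^{-s}-e^{-t}}{\tau(t)w}=\frac\sigma{(e^s-1)w},\qquad1-\beta=\frac{e^{s-t}-e^{-t}}{\tau(t)w},\\
\beta(1-\beta)=\frac\sigma{(e^t-1)w^2},\qquad\beta'=-\frac{2-w}{(e^t-1)w^2}.
\end{gather*}
Thus $\beta$ decreases from $1$ to $0$. In particular $|\ep'|\le1$, and $d\omega=-\beta'ds$ is a probability measure. By \eqref{E} and \eqref{I},
\begin{equation}\label{last}
\beta(1-\beta)I+\beta'E\le-\frac{f(\gamma)}{(e^t-1)w}-\beta'\cN(\gamma,\ep)+\frac n2\left(\frac1{e^t-1}-\beta'w-\beta'\ln(4\pi\sigma)\right).
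\end{equation}
The last bracket is the derivative of $\ln\tau(s)-\beta\ln(4\pi\sigma)$. Indeed, since $\sigma'=(2\beta-1)w$,
\[
\frac1{e^s-1}-\frac{\beta\sigma'}\sigma=\frac{2(1-\beta)}{e^s-1}=\frac2{(e^t-1)w}=\frac1{e^t-1}-\beta'w.
\]
So its integral over $(0,t)$ is $\ln(4\pi\tau(t))$.

Apply Lemma \ref{master} to the restrictions of $\gamma$ and $\ep$ to $[\eta,t-\eta]$, use \eqref{last}, and let $\eta\downarrow0$. The left side tends to $\ln H_f(x,y,t)$ by continuity. The boundary terms are $O(\eta|\ln\eta|)$, by \eqref{E} and $\bmu\le\cN\le0$. We obtain
\[
\ln H_f(x,y,t)\ge-\frac n2\ln(4\pi\tau(t))-L_t(\gamma)-\int_0^t\cN(\gamma,\ep)\,d\omega,
\]
which is the stated inequality.

It remains to identify $\inf L_t$. Since $\tanh\frac t4=\tan^2\frac\vartheta2$,
\[
\int_0^t\frac{ds}w=\frac{4\sinh\frac t2}{\sin\vartheta}\arctan\left(\tanh\frac t4\cot\frac\vartheta2\right)=\vartheta\tan\vartheta.
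\]
The substitution $dq=ds/(w\,\vartheta\tan\vartheta)$ therefore turns $L_t(\gamma)$ into the functional in \eqref{ell}.
\end{proof}

\begin{remark}\label{exact}
Fix a curve $\xi:[0,1]\to M$ from $x$ to $y$, and let $\gamma$ be its reparametrization by the substitution above. As $t\to\infty$, we have $L_t(\gamma)\to0$, and $\omega\{\ep\le c\}\le2te^{2c}/(e^t-1)\to0$ for each $c>0$. Moreover, $\cN(\cdot,\ep)\to\bmu$ locally uniformly as $\ep\to\infty$, by \cite[Corollary 7.3]{WW} and Dini's theorem. Hence the lower bound of Theorem \ref{T3} tends to $(4\pi)^{-n/2}e^{-\bmu}$, as does the upper bound of Theorem \ref{T1}. Without the entropy term, the factor $e^{-\bmu}$ would be lost.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCL} D. Bakry, D. Concordet, M. Ledoux, \emph{Optimal heat kernel bounds under logarithmic Sobolev inequalities}, ESAIM Probab. Statist. 1 (1997), 391--407.

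\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{Ba} R. H. Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

\bibitem{CZ} H.-D. Cao, D. Zhou, \emph{On complete gradient shrinking Ricci solitons}, J. Differential Geom. 85 (2010), 175--185.

\bibitem{Ch} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009), 363--382.

\bibitem{Da} E. B. Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.

\bibitem{G1} A. Grigor'yan, \emph{Gaussian upper bounds for the heat kernel on arbitrary manifolds}, J. Differential Geom. 45 (1997), 33--52.

\bibitem{G2} A. Grigor'yan, \emph{Heat kernel and analysis on manifolds}, AMS/IP Stud. Adv. Math. 47, 2009.

\bibitem{HM} R. Haslhofer, R. M\"uller, \emph{A compactness theorem for complete Ricci shrinkers}, Geom. Funct. Anal. 21 (2011), 1091--1116.

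\bibitem{He} F. He, \emph{Spectral bounds for $f$-Laplace-type operators with applications to Betti numbers on gradient Ricci shrinkers}, arXiv:2607.21959.

\bibitem{LY} P. Li, S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem{LW} Y. Li, B. Wang, \emph{Heat kernel on Ricci shrinkers}, Calc. Var. Partial Differential Equations 59 (2020), Art. 194.

\bibitem{LW2} Y. Li, B. Wang, \emph{Heat kernel on Ricci shrinkers (II)}, Acta Math. Sci. Ser. B 44 (2024), 1639--1695.

\bibitem{Mi} E. Milman, \emph{Spectral estimates, contractions and hypercontractivity}, J. Spectr. Theory 8 (2018), 669--714.

\bibitem{Mo} S. A. Molchanov, \emph{Diffusion processes and Riemannian geometry}, Russian Math. Surveys 30 (1975), no. 1, 1--63.

\bibitem{MTV} L. Monsaingeon, L. Tamanini, D. Vorotnikov, \emph{The dynamical Schr\"odinger problem in abstract metric spaces}, arXiv:2012.12005.

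\bibitem{P} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{WW} B. Wang, J. Wang, \emph{Heat kernel on Ricci shrinker metric measure spaces}, arXiv:2609.18594.

\bibitem{Wa} F.-Y. Wang, \emph{Harnack inequalities on manifolds with boundary and applications}, J. Math. Pures Appl. 94 (2010), 304--321.

\bibitem{Wu} J.-Y. Wu, \emph{Sharp Gaussian upper bounds for Schr\"odinger heat kernel on gradient shrinking Ricci solitons}, arXiv:2006.13475.

\bibitem{Y} J. Yan, \emph{The Weyl law meets large-scale regularity on Ricci shrinkers}, arXiv:2609.08206.

\end{thebibliography}

\end{document}
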